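\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\M{\mathbb M}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Matrix diffusions reflected in a free spectrahedron]{The large $N$ limit of matrix diffusions reflected in a free spectrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
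We prove that Langevin dynamics on tuples of $N\times N$ Hermitian matrices, confined by a linear matrix inequality, converge as $N\to\infty$ to the unique solution of a Skorokhod problem driven by free Brownian motion. When the potential is convex, and in particular when it vanishes, the convergence is uniform in time. It follows that a uniformly distributed point of a bounded free spectrahedron, or of a projection of one, has a limiting noncommutative law. This law is the only maximizer of free entropy under the constraint, and the normalized volume converges. The proof combines the $\Gamma$-convergence of the constraints with the Evolution Variational Inequality (EVI) of the dynamics. A rigidity property of almost minimizers of the free energy takes the place of uniform convexity.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the behaviour as $N\to\infty$ of the matrix diffusion
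\begin{equation}\label{eq:sde}
dX^N_t=-\D p(X^N_t)\,dt+\sqrt2\,dB^N_t-dk^N_t .
\end{equation}
Here $X^N_t$ belongs to the space $\M_N$ of $m$-tuples of $N\times N$ Hermitian matrices, and $\D p$ is the cyclic gradient of a self-adjoint noncommutative polynomial $p$. The components of $B^N$ are independent Hermitian Brownian motions with $\E\tr (B^N_{t,j})^2=t$, where $\tr$ is the normalized trace. The term $k^N$ is the normal reflection that keeps the process in a convex set $K_N$.

The sets $K_N$ are described, for all sizes at once, by one linear matrix inequality. We fix $m'\ge0$ and Hermitian $d\times d$ matrices $A_1,\dots,A_{m+m'}$, and put
\[
L(z)=I\otimes1+\sum_{j=1}^{m+m'}A_j\otimes z_j .
\]
\emph{We assume throughout that $\{z\in\R^{m+m'}:L(z)\ge0\}$ is bounded.} For a von Neumann algebra $\A$ with a faithful normal tracial state $\tau$, we define
\begin{equation}\label{eq:K}
K(\A)=\{x\in\A_{sa}^m:\ L(x,y)\ge0\ \text{ for some }y\in\A_{sa}^{m'}\},\qquad K_N=K(M_N(\C)).
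\end{equation}
For $m'=0$ this is a free spectrahedron, and in general it is a projection of one, see \cite{HKM}. The equilibrium of \eqref{eq:sde} is the multi-matrix model
\begin{equation}\label{eq:gibbs}
d\mu_N(x)=\frac1{Z_N}\,e^{-N^2\tr p(x)}\,\mathbf 1_{K_N}(x)\,dx ,
\end{equation}
where Lebesgue measure is normalized by $\int\exp(-\frac{N^2}2\sum_j\tr x_j^2)\,dx=(2\pi)^{mN^2/2}$.

For $m\ge2$ there is in general no reduction to eigenvalues. Whether the moments and the free energy of a multi-matrix model converge is then a basic question of the subject, see the introduction of \cite{GM2}. A companion question is the uniqueness of the maximizer in the variational problem for Voiculescu's free entropy $\chi$ \cite{V3,JLS}. Both have positive answers for regular, uniformly convex potentials \cite{GM1,GS,Dab,Jek}. In that case the Langevin dynamics converge to a free stochastic differential equation \cite{BS,GS} and contract at a rate independent of $N$.

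Neither fact is available for a set such as $\{x_1^2+\dots+x_m^2\le1\}$ with its uniform measure. The confining force is singular, so it is not clear what the limit equation should be. The potential is flat, so it provides no rate of contraction. As far as we know, the convergence of \eqref{eq:sde} and \eqref{eq:gibbs} has been open for general free spectrahedra.

We treat the two difficulties separately. For the first, we measure the solution in $L^2$, the noise in operator norm and the reflection in $L^1$. With this choice the estimates for the Skorokhod problem do not depend on the algebra, and passing to the limit only requires the $\Gamma$-convergence of the constraints. For the second, the EVI shows that the free energy is almost minimal after a time independent of $N$. We then prove that all unitarily invariant almost minimizers are close to each other.

To state the result, we write for $x,x'\in\A_{sa}^m$
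\[
\langle x,x'\rangle=\sum_j\tau(x_jx_j'),\qquad \|x\|_2^2=\langle x,x\rangle,\qquad\|x\|_1=\sum_j\tau(|x_j|),\qquad\|x\|_\infty=\max_j\|x_j\| .
\]
The \emph{law} of $x$ is the functional $P\mapsto\tau(P(x))$ on noncommutative polynomials. A sequence of tuples \emph{converges in moments} if it is bounded in $\|\cdot\|_\infty$ and its laws converge pointwise. We reserve the word \emph{distribution} for probability measures.

\begin{definition}\label{def:sk}
Let $w:[0,\infty)\to\A^m_{sa}$ be continuous in $\|\cdot\|_\infty$, with $w_0\in K(\A)$. A path $x:[0,\infty)\to K(\A)$, continuous in $\|\cdot\|_2$ and with $x_0=w_0$, solves the Skorokhod problem with input $w$ if
\[
k_t=w_t-\int_0^t\D p(x_s)\,ds-x_t
\]
has locally finite variation in $\|\cdot\|_1$ and
\[
\int_s^t\langle x-z,dk\rangle\ge0\qquad\text{for all }s<t\text{ and }z\in K(\A).
\]
The integral is the limit of the sums $\sum_i\langle\frac12(x_{t_i}+x_{t_{i+1}})-z,\,k_{t_{i+1}}-k_{t_i}\rangle$ as the mesh of the partition tends to zero.
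\end{definition}

We check in Section~\ref{sec:ball} that this limit exists. For matrices and $w=X_0^N+\sqrt2B^N$, Definition~\ref{def:sk} gives the usual meaning of \eqref{eq:sde}, see \cite{Tan}. We prove the following.

\begin{theorem}\label{main}
Let $X_0^N\in K_N$ be deterministic and converge in moments to $x_0\in\A^m_{sa}$. Let $\beta$ be an $m$-dimensional free Brownian motion in $\A$, free from $x_0$.
\begin{itemize}
\item[(i)] We have $x_0\in K(\A)$, and the Skorokhod problem with input $x_0+\sqrt2\beta$ has a unique solution $x$. Almost surely, $(X^N_{t_1},\dots,X^N_{t_n})$ converges in moments to $(x_{t_1},\dots,x_{t_n})$, locally uniformly in $t_1,\dots,t_n$.
\end{itemize}
Assume in addition that $\tr p$ is convex on $\M_N$ for every $N$. Then there is a law $\tau_\infty$, depending only on $K$ and $p$, such that the following hold for every polynomial $P$.
\begin{itemize}
\item[(ii)] We have $\tau(P(x_t))\to\tau_\infty(P)$ as $t\to\infty$, and
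\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \E\big|\tr P(X_t^N)-\tau(P(x_t))\big|=0 .
\]
\item[(iii)] For every $\eta>0$ there is $c>0$ such that, for all large $N$,
\[
\mu_N\big(|\tr P-\tau_\infty(P)|>\eta\big)\le e^{-cN^2}.
\]
\item[(iv)] Among the laws $\sigma$ of tuples in $K(\B)$, with $\B$ an arbitrary tracial von Neumann algebra, $\tau_\infty$ is the only maximizer of $\chi(\sigma)-\sigma(p)$. Moreover,
\[
\lim_{N\to\infty}\frac1{N^2}\log Z_N=\chi(\tau_\infty)-\tau_\infty(p).
\]
\end{itemize}
In particular, taking $p=0$, the moments of a uniformly distributed point of $K_N$ converge almost surely, and $\vol(K_N)^{1/N^2}\to e^{\chi(\tau_\infty)}\in(0,\infty)$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item The sets \eqref{eq:K} include the ball $\sum_jx_j^2\le1$ and the matrix diamond $\sum_j\pm x_j\le1$. With auxiliary variables they include, after a translation, the tuples of jointly measurable quantum effects. By \cite{HM}, every bounded convex free basic open semialgebraic set is the interior of a free spectrahedron.
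\item The finite size of $L$ is used only in Lemma~\ref{lem:proj}, and some such hypothesis is needed. Proposition~\ref{prop:counter} gives a bounded intersection of free spectrahedra whose normalized volume does not converge.
\item The relaxation time in (ii) is bounded independently of $N$, but it is obtained by compactness and we give no rate.
\end{itemize}
\end{remark}

Let us place these results and their proofs in the literature. The closest works are those of Guionnet and Shlyakhtenko \cite{GS} and Jekel \cite{Jek}, and we follow them in deducing the limit of the equilibrium from that of the dynamics. For recent asymptotic expansions in the smooth convex setting, see \cite{JNP}. Norm cut-offs are common in this theory, but they are placed where the limit does not feel them. Volumes and limiting spectra for balls of a single matrix are obtained in \cite{KPT} from the eigenvalue density, and \cite{DLR} gives asymptotic volumes of spectrahedra of small codimension.

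Section~\ref{sec:ball} adapts the estimates of Tanaka \cite{Tan} and the catching-up scheme of Moreau \cite{Mor} to noncommutative $L^p$ spaces. Conditional expectations are used in Section~\ref{sec:gamma} as in the theory of $E$-convex functions \cite{GJNS}, and the counterexample there rests on an idea of Junge and Pisier \cite{JP}. In Section~\ref{sec:rigid} we write a log-concave measure as a mixture of its posteriors under a Gaussian observation. This device comes from stochastic localization \cite{Eld,EM}, and the contraction of the posterior kernel is familiar from the proximal sampler \cite{CCSW}.

Section~\ref{sec:prelim} collects notation and standard tools. In Section~\ref{sec:ball} we solve the Skorokhod problem and estimate the error of its time discretization. Section~\ref{sec:gamma} shows that the projections onto $K_N$ converge, and Section~\ref{sec:rigid} proves the rigidity of almost minimizers. These ingredients are combined with the EVI in Section~\ref{sec:proof}.

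\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and properties of the constraint}
We write $\mathbf B(R)=\{\|x\|_\infty\le R\}$ and $F(x)=\tau(p(x))$, so that $\D p$ is the gradient of $F$ for $\langle\cdot,\cdot\rangle$. By H\"older's inequality, every polynomial is Lipschitz for $\|\cdot\|_2$ on $\mathbf B(R)$, with a constant independent of the algebra. We identify $\xi\in\R^m$ with $(\xi_11,\dots,\xi_m1)$ and set $\tr x=(\tr x_1,\dots,\tr x_m)$. Unless stated otherwise, constants $C$ depend only on $L$ and $p$.

\begin{lemma}\label{lem:K}
There are $0<r\le R$, depending only on $L$, with the following properties.
\begin{itemize}
\item[(a)] $\mathbf B(r)\subset K(\A)$, and $L(x,y)\ge0$ implies $\|(x,y)\|_\infty\le R$.
\item[(b)] If $x,x'\in K(\A)$ and $a,b\in\A_{sa}$ satisfy $a^2+b^2=1$, then $ax'a+bxb\in K(\A)$.
\item[(c)] $K(\A)$ is convex and closed in $L^2$. Let $\Pi_\A$ be the nearest point projection onto it. If $\B\subset\A$ is a von Neumann subalgebra and $z\in\B^m_{sa}$, then $\Pi_\A z=\Pi_\B z$.
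\end{itemize}
\end{lemma}

\begin{proof}
Take $r=(\sum_j\|A_j\|)^{-1}$, and $R$ such that the scalar solutions of $L\ge0$ lie in $[-R,R]^{m+m'}$. The inequality $L\ge0$ is preserved by unital completely positive maps. Applying this to states gives (a), and applying it to $(x',x)\mapsto ax'a+bxb$ gives (b).

The solutions of $L\ge0$ form a weak-$*$ compact convex set, so $K(\A)$ is convex and weakly compact in $L^2$. The trace-preserving conditional expectation onto $\B$ maps $K(\A)$ into $K(\B)$ and does not increase the distance to $z$. This proves (c).
\end{proof}

\subsection{Entropy and the Wasserstein distance}
We denote by $W_2$ the quadratic Wasserstein distance on $(\M_N,\|\cdot\|_2)$ and by $H(\cdot|\cdot)$ the relative entropy. For a distribution $\rho$ on $\M_N$ we set $\mathcal E(\rho)=N^{-2}\int\rho\log\rho\,dx$, with value $+\infty$ if $\rho$ has no density. For $\rho$ supported in $K_N$, the free energy is
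\begin{equation}\label{eq:F}
\F_N(\rho)=\int F\,d\rho+\mathcal E(\rho)=f_N+\frac1{N^2}H(\rho|\mu_N),\qquad f_N=-\frac1{N^2}\log Z_N .
\end{equation}
We apply $\mathcal E$ and $\F_N$ to random tuples through their distributions. A distribution is \emph{invariant} if it is preserved by $x\mapsto UxU^*$ for every unitary $U$.

For the law $\sigma$ of a tuple in $\mathbf B(R)$, the free entropy is
\[
\chi(\sigma)=\inf_{O\ni\sigma}\ \limsup_{N\to\infty}\frac1{N^2}\log\vol\Gamma_N(O).
\]
Here $O$ runs over the neighbourhoods of $\sigma$, and $\Gamma_N(O)$ consists of the tuples in $\M_N\cap\mathbf B(2R)$ with law in $O$. A larger cut-off gives the same value \cite{V2}.

Let $G$ be a GUE tuple, that is, a copy of $B_1^N$. We use three known results.
\begin{itemize}
\item[(F1)] We have $\mathbb P(\|G\|_\infty>3)\le Ce^{-cN}$. Independent GUE tuples, together with a deterministic tuple that converges in moments, converge jointly in moments almost surely. Their limits are free semicircular systems, free from the limit of that tuple \cite{V1}, \cite[Section 5.4]{AGZ}.
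\item[(F2)] If $\phi$ is $\ell$-Lipschitz on $U(N)$ for the unnormalized Hilbert--Schmidt norm and has Haar mean zero, then $\log\E e^{\lambda\phi(U)}\le C\lambda^2\ell^2/N$ for all $\lambda\in\R$, with $C$ absolute \cite{MM}.
\item[(F3)] Let $\nu$ have density proportional to $\exp(-\frac\kappa2\|x\|_2^2-V(x))$, where $\kappa>0$ and $V$ is convex with values in $(-\infty,\infty]$. Then Talagrand's inequality $W_2^2(\rho,\nu)\le\frac2\kappa H(\rho|\nu)$ holds for every $\rho$ \cite{OV,CE}.
\end{itemize}

\section{Using the interior ball}\label{sec:ball}
This section solves the Skorokhod problem in an arbitrary $(\A,\tau)$. Fix an input $w$ and $T>0$. Let $M$ bound $\|\D p\|_\infty$ on $\mathbf B(R)$ in all algebras, and set
\[
\omega(h)=Mh+\sup\{\|w_t-w_s\|_\infty:\ s,t\in[0,T],\ |t-s|\le h\}.
\]
The \emph{scheme} $x^h$ is the path that is constant on each interval $[ih,(i+1)h)$, with $x^h_0=w_0$ and
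\begin{equation}\label{eq:scheme}
x^h_{(i+1)h}=\Pi_\A\big(x^h_{ih}+w_{(i+1)h}-w_{ih}-h\,\D p(x^h_{ih})\big).
\end{equation}

\begin{proposition}\label{prop:sk}
The Skorokhod problem has a unique solution $x$. If $\omega(\theta)\le r/8$ and $\omega(h)\le r/16$, then
\[
\sup_{t\le T}\|x_t-x_t^h\|_2^2\le C_{T,\theta}\,\omega(h),
\]
where $C_{T,\theta}$ depends only on $L$, $p$, $T$ and $\theta$.
\end{proposition}

We first introduce a class of paths that contains both solutions and schemes. On an interval $[s,t]$, we write $\Delta y=y_t-y_s$ and $\bar y=\frac12(y_s+y_t)$, so that $\langle\Delta y,\bar y\rangle=\frac12\Delta\|y\|_2^2$. Variations are taken in $\|\cdot\|_1$ and oscillations in $\|\cdot\|_\infty$.

Let $x,k:[0,T]\to\A^m_{sa}$ be piecewise continuous in $L^2$, with $x_t\in K(\A)$, $k_0=0$ and $k$ of finite variation. We call $(x,k)$ a \emph{$\delta$-solution} if $g=x+k$ satisfies
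\begin{gather}
\Big\|g_t-w_t+\int_0^t\D p(x_s)\,ds\Big\|_\infty\le\delta,\label{eq:d1}\\
\langle\Delta k,z-\bar x\rangle\le\osc_{[s,t]}g\cdot\Var_{[s,t]}k\label{eq:d2}
\end{gather}
for all $0\le s\le t\le T$ and $z\in K(\A)$. By \eqref{eq:d1}, $\osc_{[s,t]}g\le\omega(t-s)+2\delta$.

\begin{lemma}\label{lem:compare}
Suppose that $\omega(\theta)\le r/8$ and $0\le\delta\le r/16$. Any two $\delta$-solutions $(x,k)$ and $(x',k')$ satisfy
\[
\Var_{[0,T]}k\le\Lambda:=\frac{mR^2}r\Big(1+\frac T\theta\Big),\qquad\sup_{t\le T}\|x_t-x_t'\|_2^2\le C_{T,\theta}\,\delta .
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} We bound the variation. On an interval $[a,b]$ of length at most $\theta$, the oscillation of $g$ is at most $r/4$. For $[s,t]\subset[a,b]$, take the supremum over $z\in\mathbf B(r)$ in \eqref{eq:d2}. Since $\bar x=(\bar g-g_a)-(\bar k-g_a)$, we get
\[
r\|\Delta k\|_1\le\langle\Delta k,\bar x\rangle+\frac r4\Var_{[s,t]}k\le\frac r2\Var_{[s,t]}k-\frac12\Delta\|k-g_a\|_2^2 .
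\]
Summing over a partition of $[a,b]$ and taking the supremum over partitions gives
\[
r\Var_{[a,b]}k\le\|k_a-g_a\|_2^2=\|x_a\|_2^2\le mR^2 .
\]
The first claim follows by covering $[0,T]$ with such intervals.

\medskip
\textit{Step 2.} We compare the two paths. Put $D=k-k'$ and $E_t=-\int_0^t(\D p(x_s)-\D p(x'_s))\,ds$. Then $x-x'=E-D+e$ with $\|e\|_\infty\le2\delta$. On each interval of a partition of $[0,t]$ of mesh $\eta$, we use \eqref{eq:d2} for $(x,k)$ with $z=\bar x'$, and for $(x',k')$ with $z=\bar x$. Adding all these inequalities yields
\[
\frac12\|D_t\|_2^2=\sum\langle\Delta D,\bar D\rangle\le\sum\langle\Delta D,\bar E\rangle+2\Lambda\,(\omega(\eta)+4\delta).
\]
The sum on the right equals $\langle D_t,E_t\rangle-\sum\langle\bar D,\Delta E\rangle$. Letting $\eta\to0$ and adding $\frac12\|E_t\|_2^2=\int_0^t\langle E,\dot E\rangle\,ds$, we obtain
\[
\frac12\|E_t-D_t\|_2^2\le\int_0^t\langle E-D,\dot E\rangle\,ds+8\Lambda\delta .
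\]
Since $\|\dot E\|_2\le C\|x-x'\|_2\le C(\|E-D\|_2+\delta)$, Gronwall's lemma gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sk}]
\textit{Step 1.} Solutions are $0$-solutions. For $x$ and $k$ as in Definition~\ref{def:sk}, the path $g=x+k$ is continuous in $\|\cdot\|_\infty$. Hence $\int\langle g,dk\rangle$ exists as a Riemann--Stieltjes integral. The sums defining $\int\langle x,dk\rangle$ therefore converge, and
\[
\int_s^t\langle x,dk\rangle=\int_s^t\langle g,dk\rangle-\frac12\Delta\|k\|_2^2=\langle\bar x,\Delta k\rangle+\int_s^t\langle g-\bar g,dk\rangle .
\]
This implies \eqref{eq:d2}, and uniqueness follows from Lemma~\ref{lem:compare}.

\medskip
\textit{Step 2.} The scheme is an $\omega(h)$-solution. Let $\kappa_i$ be the difference between the argument of $\Pi_\A$ in \eqref{eq:scheme} and its projection, and let $k^h=\sum_{j<i}\kappa_j$ on $[ih,(i+1)h)$. On that interval $g^h=w_{ih}-\int_0^{ih}\D p(x^h_s)\,ds$, which gives \eqref{eq:d1}. For $z\in K(\A)$, the characterization of the projection gives
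\[
\langle\kappa_i,z\rangle\le\langle\kappa_i,g^h_{(i+1)h}-k^h_{(i+1)h}\rangle\le\langle\kappa_i,g^h_{(i+1)h}\rangle-\frac12\big(\|k^h_{(i+1)h}\|_2^2-\|k^h_{ih}\|_2^2\big).
\]
We sum over the indices with $s<(i+1)h\le t$ and find
\[
\langle\Delta k^h,z-\bar x^h\rangle\le\sum_i\langle\kappa_i,g^h_{(i+1)h}-\bar g^h\rangle ,
\]
which implies \eqref{eq:d2}.

\medskip
\textit{Step 3.} We let $h\to0$. By Lemma~\ref{lem:compare}, $x^h$ converges uniformly in $L^2$ to a path $x$ in $K(\A)$, at the stated rate. Then $k^h$ converges uniformly in $L^2$ to the path $k$ of Definition~\ref{def:sk}, and $\Var_{[0,T]}k\le\Lambda$ by lower semicontinuity. The choice $z=x^h_s$ in \eqref{eq:d2} gives
\[
\|\Delta k^h\|_2^2\le3\Lambda\,(\omega(t-s)+2\omega(h)),
\]
so $k$ and $x$ are continuous in $L^2$. Finally, we sum \eqref{eq:d2} over a fixed partition of $[s,t]$ of mesh $\eta$ and let $h\to0$. This yields $\sum\langle\Delta k,z-\bar x\rangle\le\Lambda\,\omega(\eta)$. Letting $\eta\to0$ shows that $x$ is a solution.
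\end{proof}

\section{$\Gamma$-convergence of the constraints}\label{sec:gamma}
The only operation in \eqref{eq:scheme} that is not polynomial is the projection. We show here that it passes to the limit, and then discuss the role of the finite size of $L$.

\subsection{Convergence of the projections}
We write $\Pi_N$ for the projection onto $K_N$, and measure distances in $\|\cdot\|_2$. In the next lemma, $N$ may run over any sequence tending to infinity.

\begin{lemma}\label{lem:proj}
Let $u^N$ be tuples of Hermitian matrices, of any fixed length, that converge in moments to a tuple $u$ in $\A$. Let $q$ be an $m$-tuple of self-adjoint polynomials. Then $(u^N,\Pi_Nq(u^N))$ converges in moments to $(u,\Pi_\A q(u))$.
\end{lemma}

\begin{proof}
Put $z^N=q(u^N)$ and $z=q(u)$, and let $\B$ be the von Neumann algebra generated by $u$. By Lemma~\ref{lem:K}, the tuple $\hat x=\Pi_\A z$ equals $\Pi_\B z$. Choose $\hat y$ in $\B$ with $L(\hat x,\hat y)\ge0$.

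\medskip
\textit{Step 1.} We construct a recovery sequence, in order to prove
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}\dist(z^N,K_N)\le\|z-\hat x\|_2 .
\end{equation}
Given $\e\in(0,1)$, take a tuple $P$ of self-adjoint polynomials with $\|P(u)-(\hat x,\hat y)\|_2\le\e$, and set $(a^N,b^N)=P(u^N)$. The $L^2$ norm of the negative part of a self-adjoint element is its distance to the positive cone. It is thus at most $C\e$ for $L(P(u))$. By convergence in moments, the same holds for $L(a^N,b^N)$ when $N$ is large.

Let $V\subset\C^d\otimes\C^N$ be the spectral subspace of $L(a^N,b^N)$ for $(-\infty,-\sqrt\e)$. Chebyshev's inequality gives $\dim V\le C\e N$. Each vector of $V$ has $d$ components in $\C^N$. Let $Q$ be the projection onto the orthogonal complement of all these components. Then $\tr(1-Q)\le C\e$, and the range of $I\otimes Q$ is orthogonal to $V$. Consequently,
\[
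L(Qa^NQ,Qb^NQ)=(I\otimes Q)L(a^N,b^N)(I\otimes Q)+I\otimes(1-Q)\ge-\sqrt\e .
\]
It follows that $(1+\sqrt\e)^{-1}Qa^NQ\in K_N$. Since $z^N$ is bounded in operator norm,
\[
\dist(z^N,K_N)\le\|z^N-Qz^NQ\|_2+\|z^N-a^N\|_2+C\sqrt\e\le\|z^N-a^N\|_2+C'\sqrt\e ,
\]
with $C'$ independent of $N$ and $\e$. Letting $N\to\infty$ and then $\e\to0$ gives \eqref{eq:limsup}.

\medskip
\textit{Step 2.} We identify the limit. Let $x^N=\Pi_Nz^N$ and choose $y^N$ with $L(x^N,y^N)\ge0$. By Lemma~\ref{lem:K}(a) and the GNS construction, every subsequence of $(u^N,x^N,y^N)$ has a further subsequence that converges in moments to a tuple $(u,x,y)$ in a tracial algebra $\mathcal C\supset\B$. The spectral measure of $L(x,y)$ is carried by $[0,\infty)$ and the trace is faithful, so $x\in K(\mathcal C)$. By \eqref{eq:limsup}, $\|z-x\|_2\le\|z-\hat x\|_2$. Since $\hat x=\Pi_{\mathcal C}z$ by Lemma~\ref{lem:K}(c), we conclude that $x=\hat x$.
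\end{proof}

\subsection{Infinitely many constraints}
The next example is not needed for the proof of Theorem~\ref{main}. It shows that matrix convexity alone does not imply the conclusion.

\begin{proposition}\label{prop:counter}
For $m\ge600$ there is an intersection $K'$ of free spectrahedra, with $\mathbf B(\frac1{3m})\subset K'_N\subset\mathbf B(1)$ for all $N$, such that $\vol(K_N')^{1/N^2}$ does not converge.
\end{proposition}

\begin{proof}
For a fixed tuple $a$ of Hermitian matrices, \cite{HT} gives almost surely
\[
\limsup_{N\to\infty}\Big\|\sum_ja_j\otimes G_j\Big\|\le2\Big\|\sum_ja_j^2\Big\|^{1/2}.
\]
Using finite nets, we can therefore choose $n_0<n_1<\dots$ so that, for $i\ge1$, the set
\[
S_i=\Big\{g\in\M_{n_i}\cap\mathbf B(3):\ \Big\|\sum_ja_j\otimes g_j\Big\|\le3\sqrt m\,\|a\|_\infty\text{ for all }a\in\M_n,\ n\le n_{i-1}\Big\}
\]
has GUE measure at least $\frac12$. In particular, $\vol S_i\ge\frac12(2\pi)^{mn_i^2/2}$. Let $K'_N$ consist of the $x\in\M_N\cap\mathbf B(1)$ such that $\|\sum_jg_j\otimes x_j\|\le1$ for all $g\in S_i$ and all even $i$.

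If $N=n_i$ with $i$ odd, then $S_i/(9\sqrt m)\subset K'_N$. Hence
\[
\vol K_N'\ge\tfrac12\big(2\pi/(81m)\big)^{mN^2/2}.
\]
If $N=n_i$ with $i$ even, we test the constraints on the vector $N^{-1/2}\sum_le_l\otimes e_l$. This gives $|\langle g^T,x\rangle|\le1$ for $g\in S_i$ and $x\in K_N'$, so the polar of the symmetric body $K_N'$ has volume at least $\vol S_i$. The unit ball of $\|\cdot\|_2$ has volume at most $(2\pi e/m)^{mN^2/2}$. By the Blaschke--Santal\'o inequality,
\[
\vol K'_N\le2\big(2\pi e^2/m^2\big)^{mN^2/2}.
\]
These two bounds rule out convergence, because $m>81e^2$.
\end{proof}

\section{Rigidity of almost minimizers of the free energy}\label{sec:rigid}
Throughout this section $F=\tr p$ is convex on every $\M_N$. Our aim is the following substitute for uniform convexity.

\begin{proposition}\label{prop:rigid}
For every $\e>0$ there are $\delta>0$ and $N_0$ such that, for $N\ge N_0$, every invariant distribution $\rho$ on $K_N$ with $\F_N(\rho)\le f_N+\delta$ satisfies $W_2(\rho,\mu_N)\le\e$.
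\end{proposition}

The proof uses two lemmas. The first says that almost minimizers can differ only through their traces. The second allows competitors that slightly violate the constraint.

\begin{lemma}[transport inequality]\label{lem:transport}
Let $\rho,\rho'$ be invariant distributions on $K_N$ with free energy at most $f_N+\delta$, where $\delta>0$. Then
\[
W_2(\rho,\rho')\le W_2(\tr_\#\rho,\tr_\#\rho')+C\delta^{1/4}.
\]
\end{lemma}

\begin{proof}
Fix $S>0$ and consider the Markov kernel
\[
Q_y(dx)\propto\exp\Big(-\frac{N^2}{2S}\|x-y\|_2^2\Big)\,\mu_N(dx).
\]
Each $Q_y$ satisfies (F3) with $\kappa=N^2/S$. Let $X\sim\rho$ be independent of $G$. We denote by $\nu$ the distribution of $Y=X+\sqrt SG$ and by $\nu_0$ that of $\tr X+\sqrt SG$.

\medskip
\textit{Step 1.} The kernel is a contraction. Let $c_y$ be the mean of $Q_y$. Using (F3) in both directions, we get
\[
W_2^2(Q_y,Q_{y'})\le\frac S{N^2}\big(H(Q_y|Q_{y'})+H(Q_{y'}|Q_y)\big)=\langle y-y',c_y-c_{y'}\rangle .
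\]
Since $\|c_y-c_{y'}\|_2\le W_2(Q_y,Q_{y'})$, it follows that $W_2(Q_y,Q_{y'})\le\|y-y'\|_2$. Thus $Q$ does not increase $W_2$ distances between distributions.

\medskip
\textit{Step 2.} We show that $W_2^2(\rho,\nu Q)\le2S\delta$. Let $\rho_y$ be the distribution of $X$ given $Y=y$. If $X$ had distribution $\mu_N$, this conditional distribution would be $Q_y$. The chain rule for relative entropy and \eqref{eq:F} therefore give
\[
\int H(\rho_y|Q_y)\,d\nu(y)\le H(\rho|\mu_N)\le\delta N^2 .
\]
The claim follows from (F3) and the joint convexity of $W_2^2$.

\medskip
\textit{Step 3.} We show that $W_2^2(\nu,\nu_0)\le C/S$. By invariance and joint convexity, we may assume that $X=UxU^*$, with $x\in K_N$ fixed and $U$ Haar distributed. Put $x^\circ=x-\tr x\in\mathbf B(2R)$ and $\phi(U)=\langle Ux^\circ U^*,x^\circ\rangle$. Jensen's inequality and a Gaussian integration give
\[
H(\nu|\nu_0)\le\log\int\Big(\frac{d\nu}{d\nu_0}\Big)^2d\nu_0=\log\E\exp\Big(\frac{N^2}S\phi(U)\Big).
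\]
The function $\phi$ has mean $|\tr x^\circ|^2=0$ and Lipschitz constant at most $8mR^2N^{-1/2}$. By (F2), $H(\nu|\nu_0)\le CN^2/S^2$. We conclude by applying (F3) to the Gaussian measure $\nu_0$.

\medskip
\textit{Step 4.} The previous steps give $W_2(\rho,\nu_0Q)\le\sqrt{2S\delta}+CS^{-1/2}$, and the same holds for $\rho'$ with the corresponding measure $\nu_0'$. Moreover,
\[
W_2(\nu_0Q,\nu_0'Q)\le W_2(\nu_0,\nu_0')\le W_2(\tr_\#\rho,\tr_\#\rho').
\]
The triangle inequality with $S=\delta^{-1/2}$ finishes the proof.
\end{proof}

\begin{lemma}[recovery of the entropy]\label{lem:recovery}
Let $N$ be so large that $\mathbb P(\|G\|_\infty\le3)\ge\frac12$, and let $0<\eta\le\frac14$. Let $W\in\mathbf B(3R)$ and $\tilde W\in K_N$ be random tuples with $\mathcal E(W)<\infty$ and $\E\|W-\tilde W\|_2^2\le\eta^2$. Then there is a random tuple $W'\in K_N$ such that $\|W'-\tilde W\|_2\le C\eta^{2/3}$ and
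\begin{equation}\label{eq:recovery}
f_N\le\F_N(W')\le\E F(W)+\mathcal E(W)+C\eta^{2/3}+N^{-2}.
\end{equation}
If the distribution of $\tilde W$ is invariant, then so is that of $W'$.
\end{lemma}

\begin{proof}
Let $\hat G$ be independent of $(W,\tilde W)$ and distributed as $G$ conditioned on $\|G\|_\infty\le3$. We set
\[
\e=\eta^{2/3},\qquad a=\frac{\e r}{3(1-\e)},\qquad Y=\tilde W+a\hat G,\qquad W'=(1-\e)Y .
\]
Then $W'$ is a convex combination of $\tilde W$ and $r\hat G/3\in\mathbf B(r)$. Hence $W'\in K_N$ and $\|W'-\tilde W\|_2\le C\e$, and so $\E F(W')\le\E F(W)+C\e$. The statement on invariance is clear.

Let $\mathsf h=-N^2\mathcal E$ be the differential entropy. Writing the mutual information of $W$ and $Y$ in two ways, we find
\[
\mathsf h(Y)-\mathsf h(W)=\mathsf h(Y|W)-\mathsf h(W|Y)\ge\mathsf h(a\hat G)-\mathsf h(W-Y).
\]
Put $c=\frac{mN^2}2\log(2\pi a^2)$. The explicit density of $a\hat G$ gives
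\[
\mathsf h(a\hat G)\ge c+\frac{N^2}2\E\|\hat G\|_2^2-\log2 .
\]
The relative entropy of $W-Y$ with respect to $aG$ is nonnegative, and $\hat G$ is centred. Therefore
\[
\mathsf h(W-Y)\le c+\frac{N^2}{2a^2}\E\|W-Y\|_2^2\le c+\frac{N^2}2\E\|\hat G\|_2^2+\frac{N^2\eta^2}{2a^2}.
\]
Altogether,
\[
\mathcal E(W')=\mathcal E(Y)-m\log(1-\e)\le\mathcal E(W)+\frac{\eta^2}{2a^2}+C\e+N^{-2}.
\]
Since $\eta^2/a^2\le C\e$, this proves \eqref{eq:recovery}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that the statement fails. Along a sequence $N\to\infty$ there are then invariant distributions $\rho_N$ with $\F_N(\rho_N)-f_N\to0$, while $W_2(\rho_N,\mu_N)$ stays bounded away from zero. We write $o(1)$ for quantities that vanish along this sequence.

\medskip
\textit{Step 1.} We find two almost minimizers that are translates of each other. Passing to a subsequence, we may assume that $\tr_\#\rho_N$ and $\tr_\#\mu_N$ converge as distributions on $[-R,R]^m$. By Lemma~\ref{lem:transport} the limits are different. Hence there are points $\xi\ne\xi'$, the first in the support of the first limit and the second in the support of the second.

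For any distribution $\rho$ and any event $A$ of positive probability,
\[
H(\rho(\cdot\,|A)\,|\,\mu_N)\le\frac{H(\rho|\mu_N)+\log2}{\rho(A)} .
\]
We condition $\rho_N$ on $|\tr x-\xi|<\eta_N$ and $\mu_N$ on $|\tr x-\xi'|<\eta_N$, where $\eta_N\to0$ slowly enough. This produces random tuples $X,X'\in K_N$ with invariant distributions and free energies $f_N+o(1)$. We couple them optimally and put $v=\xi'-\xi\neq0$. Lemma~\ref{lem:transport} gives $\E\|X'-X\|_2^2\le|v|^2+o(1)$, while $\E\langle X'-X,v\rangle\to|v|^2$. Hence
\begin{equation}\label{eq:translate}
\E\|X'-X-v\|_2^2\to0 .
\end{equation}

\medskip
\textit{Step 2.} Writing $vz=(v_1z,\dots,v_mz)$, we show that
\begin{equation}\label{eq:flat}
F(x+vz)=F(x)\qquad\text{for all }x\in\M_N\text{ and all Hermitian }z .
\end{equation}
For $\lambda\in[0,1]$, apply \eqref{eq:recovery} to $W=X+\lambda v$ and $\tilde W=(1-\lambda)X+\lambda X'$. Translations preserve entropy, so $\E F(X+\lambda v)\ge\E F(X)-o(1)$. The same argument with $W=X'-v$ and $\tilde W=X$ gives $\E F(X)\ge\E F(X+v)-o(1)$. By convexity, the polynomials
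\[
\lambda\mapsto\E F(X+\lambda v)-\E F(X)
\]
tend to zero pointwise on $[0,1]$. Their degrees are bounded, so they tend to zero at every $\lambda\in\R$.

Convexity also gives $p(\lambda v/2)\le\frac12\E F(X+\lambda v)+\frac12\E F(-X)$. Letting $N\to\infty$, we see that $p$ is bounded above on the line $\R v$. Diagonalizing $z$ shows that $F(vz)\le C$ for all Hermitian $z$. For $0<\theta<1$ we then have
\[
F(x+vz)\le(1-\theta)F\big(x/(1-\theta)\big)+\theta F(vz/\theta).
\]
Letting $\theta\to0$ gives $F(x+vz)\le F(x)$. Replacing $(x,z)$ by $(x+vz,-z)$ proves \eqref{eq:flat}.

\medskip
\textit{Step 3.} We turn the translation into a dilation, which lowers the free energy. Let
\[
Y=X+\frac v2,\qquad z=\frac1{|v|^2}\sum_jv_jY_j,\qquad W=Y+\theta\,vz .
\]
The norm of $z$ is bounded by a deterministic constant independent of $N$, and we take $\theta>0$ so small that $\theta\|z\|\le\frac14$. Then $W\in\mathbf B(3R)$. The map $Y\mapsto W$ is linear with determinant $(1+\theta)^{N^2}$. Together with \eqref{eq:flat}, this gives
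\begin{equation}\label{eq:gain}
\E F(W)+\mathcal E(W)=\F_N(X)-\log(1+\theta)=f_N-\log(1+\theta)+o(1).
\end{equation}

To see that $W$ almost satisfies the constraint, put
\[
a=(\tfrac12+\theta z)^{1/2},\qquad b=(\tfrac12-\theta z)^{1/2},\qquad\tilde W=aX'a+bXb .
\]
Lemma~\ref{lem:K}(b) gives $\tilde W\in K_N$. In operator norm, $\sqrt2\,a=1+\theta z+O(\theta^2)$ and $\sqrt2\,b=1-\theta z+O(\theta^2)$. The first order terms in $aYa+bYb$ cancel, and so
\[
a(X+v)a+bXb=aYa+bYb+\tfrac12v\,(a^2-b^2)=W+O(\theta^2),
\]
with constants that depend on $v$ but not on $N$. By \eqref{eq:translate}, we may apply \eqref{eq:recovery} with $\eta=C_v\theta^2$ for all large $N$. Comparing with \eqref{eq:gain} and letting $N\to\infty$, we obtain
\[
\log(1+\theta)\le C_v'\,\theta^{4/3}.
\]
This is false for small $\theta$.
\end{proof}

\section{The EVI and the proof of Theorem~\ref{main}}\label{sec:proof}
The last ingredient is the gradient flow structure of \eqref{eq:sde} at fixed $N$. Up to a linear change of time, the following statement is contained in \cite{ASZ}; see also \cite[Chapter 11]{AGS}.

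\begin{theorem}\label{thm:evi}
Let $F$ be convex, and let $\rho_t$ be the distribution of the solution of \eqref{eq:sde} with an arbitrary initial distribution $\rho_0$ on $K_N$. Then $t\mapsto\F_N(\rho_t)$ is nonincreasing, and for every distribution $\nu$ on $K_N$ with finite free energy,
\[
\frac12W_2^2(\rho_t,\nu)-\frac12W_2^2(\rho_0,\nu)\le\int_0^t\big(\F_N(\nu)-\F_N(\rho_s)\big)\,ds .
\]
\end{theorem}

Taking $\nu=\mu_N$, and using that $K_N$ has diameter at most $2\sqrt mR$, we get
\begin{equation}\label{eq:decay}
\F_N(\rho_t)\le f_N+\frac{2mR^2}t\qquad\text{for all }N\text{ and }t>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\textit{Step 1.} We prove (i). Lemma~\ref{lem:proj} applied to $X_0^N$ gives $x_0=\Pi_\A x_0\in K(\A)$. Since $\|\beta_t-\beta_s\|_\infty=2|t-s|^{1/2}$, Proposition~\ref{prop:sk} provides the unique solution $x$.

Fix $T$. By L\'evy's maximal inequality and (F1),
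\[
\mathbb P\Big(\sup_{t\le h}\|B^N_t\|_\infty>3\sqrt h\Big)\le Ce^{-cN}.
\]
We apply this on each interval $[ih,(i+1)h]$ that meets $[0,T]$ and use the Borel--Cantelli lemma. Almost surely, for every rational $h>0$ and all large $N$, the input $X_0^N+\sqrt2B^N$ satisfies $\omega(h)\le13\sqrt h+Mh$. The free input obeys the same bound. We can thus use one value of $\theta$ in Proposition~\ref{prop:sk} for all these inputs. For small rational $h$, the corresponding schemes satisfy
\begin{equation}\label{eq:error}
\limsup_{N\to\infty}\ \sup_{t\le T}\|X_t^N-X_t^{N,h}\|_2^2+\sup_{t\le T}\|x_t-x_t^h\|_2^2\le C_T\sqrt h .
\end{equation}

For fixed $h$, (F1) shows that $X_0^N$ and the $B^N_{ih}$, $ih\le T$, converge jointly in moments to $x_0$ and the $\beta_{ih}$, almost surely. We apply Lemma~\ref{lem:proj} once for each step of \eqref{eq:scheme}, adding the new iterate to the tuple each time. It follows that the finitely many values of $X^{N,h}$ on $[0,T]$ converge jointly in moments to those of $x^h$. Polynomials are Lipschitz on $\mathbf B(R)$, so \eqref{eq:error} gives (i) as $h\to0$.

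\medskip
\textit{Step 2.} We prove (ii) and (iii). Conjugating $X_0^N$ and $B^N$ by an independent Haar unitary conjugates the solution and does not change its moments. We may therefore assume that the distribution $\rho^N_t$ of $X_t^N$ is invariant. By \eqref{eq:decay} and Proposition~\ref{prop:rigid}, for every $\e>0$ there are $T_\e$ and $N_\e$ such that
\begin{equation}\label{eq:relax}
W_2(\rho_t^N,\mu_N)\le\e\qquad\text{for }t\ge T_\e,\ N\ge N_\e .
\end{equation}
Let $\ell$ be a Lipschitz constant of $\tr P$ on $\mathbf B(R)$. By (i) and \eqref{eq:relax},
\[
\limsup_{N\to\infty}\int\big|\tr P-\tau(P(x_t))\big|\,d\mu_N\le\ell\e\qquad\text{for }t\ge T_\e .
\]
Hence $\tau(P(x_t))$ has a limit $\tau_\infty(P)$, from which it differs by at most $\ell\e$ when $t\ge T_\e$, and
\begin{equation}\label{eq:static}
\int|\tr P-\tau_\infty(P)|\,d\mu_N\to0 .
\end{equation}
In particular, $\tau_\infty$ does not depend on $x_0$. The expectation in (ii) is at most $2\ell\e+o(1)$, uniformly in $t\ge T_\e$. On $[0,T_\e]$ it tends to zero uniformly, by (i) and dominated convergence. This proves (ii).

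If (iii) failed, the invariant sets $A_N=\{|\tr P-\tau_\infty(P)|>\eta\}$ would have measure $e^{-o(N^2)}$ along a subsequence. The distributions $\mu_N(\cdot\,|A_N)$ would then have free energy $f_N+o(1)$. By Proposition~\ref{prop:rigid}, their $W_2$ distance to $\mu_N$ would tend to zero, contradicting \eqref{eq:static}.

\medskip
\textit{Step 3.} We show that $f_N$ converges. For $s\ge0$, let $f_N(s)$ be the minimal free energy for the convex potential $p+\frac s2\sum_jx_j^2$. Its derivative in $s$ is the equilibrium mean of $\frac12\|x\|_2^2$. This mean is bounded, and it converges by \eqref{eq:static}. Hence $f_N(s)-f_N(0)$ converges for every $s$. On the other hand,
\[
f_N(s)=\frac m2\log\frac s{2\pi}-\frac1{N^2}\log\E\Big[\big(\mathbf 1_{K_N}e^{-N^2F}\big)(G/\sqrt s)\Big],
\]
and $|F(x)-p(0)|\le C\|x\|_2$ on $K_N$. For $s\ge\max(1,9/r^2)$, we bound the expectation from below by restricting it to $\|G\|_\infty\le3$. We bound it from above using the Gaussian estimate $\log\E e^{\lambda N^2\|G\|_2}\le N^2(\lambda\sqrt m+\lambda^2/2)$, valid for $\lambda\ge0$. The result is
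\[
\limsup_{N\to\infty}\Big|f_N(s)-\frac m2\log\frac s{2\pi}-p(0)\Big|\le\frac C{\sqrt s}.
\]
Thus the upper and lower limits of $f_N=f_N(0)$ are finite and differ by at most $2C/\sqrt s$. Letting $s\to\infty$, we see that $f_N$ has a finite limit $f$.

\medskip
\textit{Step 4.} We prove (iv). By (iii), $\tau_\infty$ is the limit of the laws of a sequence of points of $K_N$. By the GNS construction and Lemma~\ref{lem:proj}, it is the law of a tuple in some $K(\B)$. Given $\e>0$, every small enough neighbourhood $O$ of $\tau_\infty$ satisfies $F\ge\tau_\infty(p)-\e$ on $\Gamma_N(O)$. Since $\mu_N(\Gamma_N(O))\to1$, we have
\[
\vol\Gamma_N(O)\ge\tfrac12Z_N\,e^{N^2(\tau_\infty(p)-\e)}
\]
for large $N$. Therefore $\chi(\tau_\infty)-\tau_\infty(p)\ge-f$.

Conversely, let $\sigma$ be the law of a tuple in $K(\B)$ with $\chi(\sigma)-\sigma(p)\ge-f$. Along a subsequence we can choose neighbourhoods $O_N$ shrinking to $\sigma$ such that $N^{-2}\log\vol\Gamma_N(O_N)\to\chi(\sigma)$. Let $W$ be uniformly distributed on $\Gamma_N(O_N)$, and put $\tilde W=\Pi_NW$. Both have invariant distributions. Every sequence of points of $\Gamma_N(O_N)$ has laws converging to $\sigma$, so Lemma~\ref{lem:proj} gives $\|W-\tilde W\|_2\to0$ uniformly. Lemma~\ref{lem:recovery} provides $W'\in K_N$, with invariant distribution, such that $\|W'-W\|_2\to0$ uniformly and
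\[
f_N\le\F_N(W')\le\sigma(p)-\chi(\sigma)+o(1)\le f+o(1).
\]
It follows that $\chi(\sigma)-\sigma(p)=-f$ and that $\F_N(W')-f_N\to0$. By Proposition~\ref{prop:rigid}, the $W_2$ distance between the distribution of $W$ and $\mu_N$ tends to zero. Then \eqref{eq:static} gives $\sigma=\tau_\infty$, which completes the proof.
\end{proof}

\end{document}
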